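\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\,\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[A short proof of the Cuenin--Kenig estimate]{A short proof of the $L^p$ resolvent estimate for magnetic Schr\"odinger operators with unbounded background fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cuenin--Kenig resolvent estimate for small, rough perturbations of a Schr\"odinger operator with unbounded electromagnetic potential. The full range of exponents is covered, including the endpoint. One explicit multiplier yields the smoothing estimate and the mixed estimates. Together with a wave packet argument, it also yields the dispersive estimate that the original proof takes from work of Yajima.
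\end{abstract}

\maketitle

\section{Introduction}

For decaying electromagnetic potentials, resolvent bounds can be obtained by perturbing the Laplacian, and little regularity is needed; see \cite{EGS} and, for $L^p$ bounds of the type introduced in \cite{KRS}, the recent paper \cite{DY}. The harmonic oscillator and the Landau Hamiltonian are not of this kind. For operators like these, Strichartz and smoothing estimates hold on bounded time intervals \cite{Yajima,Doi,RZ}, and one looks for resolvent bounds at a fixed distance from the real axis.

Cuenin and Kenig \cite{CK} proved such a bound, in a norm that is strong enough to absorb rough perturbations of both the electric and the magnetic potential. Their proof follows the scheme used by Koch and Tataru \cite{KT09} for the Hermite operator. It relies on Yajima's construction of the propagator \cite{Yajima} and on Doi's escape function and refined symbol classes \cite{Doi}. It also requires spectral cluster bounds and a regularization argument in $L^{q'}$.

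The proof given here needs none of these. It rests on three observations.
\begin{enumerate}
\item The cutoffs in Doi's escape function can be dispensed with. A Morawetz multiplier divided by $(1+|x|^2+|\xi|^2)^{1/2}$ has the required positivity, by a direct computation.
\item Each $L^2$ error term is absorbed by taking the imaginary part of $\langle (P-z)u,u\rangle$. This replaces the spectral clusters and disposes of bounded potentials. Since our inequalities hold on the whole operator domain, duality needs no regularization.
\item The same escape function controls the classical trajectories. The dispersive estimate then reduces to a convolution inequality $F\le F_0+K*F$ with $\|K\|_{L^1}\le 1/2$. No Hamilton--Jacobi equation has to be solved.
\end{enumerate}
We quote only general tools: the abstract Strichartz theorem of Keel and Tao, textbook pseudodifferential calculus, Nelson's commutator theorem and the fractional Leibniz rule.

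Several ideas are borrowed. From \cite{KT05H,KT09,CK} we keep the application of Strichartz estimates to $\e^{-\I tz}u$ and the use of an $L^q$-bounded multiplier. The rough vector potential is treated as in \cite{EGS}. Deriving dispersion from wave packets of width $\sqrt t$ is the method of Koch and Tataru \cite{KT05}. Closest to our Section~\ref{sec:disp} is the work of Frey and Weng \cite{FW}. They transport magnetic wave packets along the classical flow and control the error by a trajectory bound that goes back to \cite[Lemma~2.1]{Yajima}, in order to prove well-posedness in magnetic modulation spaces.

Section~\ref{sec:main} contains the statement. The two basic inequalities for the unperturbed operator are derived in Section~\ref{sec:basic} and combined in Section~\ref{sec:proof}. Section~\ref{sec:disp} proves the dispersive estimate. A reader who is willing to quote it from \cite{Yajima}, as is done in \cite{CK}, can stop after Section~\ref{sec:proof}.

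\medskip
\noindent\underline{\bf Notation}
\begin{itemize}
\item $\langle x\rangle=(1+|x|^2)^{1/2}$, $\rho=(1+|x|^2+|\xi|^2)^{1/2}$ and $D=-\I\nabla$.
\item $b^W$ is the Weyl quantization of $b$, and $E_s=(\rho^s)^W$. The symbol classes $\Sigma^k$ and the rules (W1)--(W3) are recalled in Appendix~\ref{app:weyl}.
\item $\{b,c\}=\nabla_\xi b\cdot\nabla_xc-\nabla_xb\cdot\nabla_\xi c$.
\item $\cD=C_c^\infty(\R^n)$, and $\cS$ is the Schwartz space.
\item $\|\cdot\|_s$ is the norm of $L^s(\R^n)$, and $\langle u,v\rangle=\int u\overline v\rd x$.
\item $C$ and the constants implicit in $\lesssim$ depend only on the quantities listed in Theorem~\ref{thm:main}.
\end{itemize}

\section{Assumptions and main result}\label{sec:main}

Let $n\ge2$ and
\[
P=(D+A_0+A_1)^2+V_0+W+V_1,\qquad P_0=(D+A_0)^2+V_0 .
\]
All potentials are real. The magnetic field of $A_0$ is the antisymmetric matrix $B_0=(\partial_jA_{0,k}-\partial_kA_{0,j})_{j,k}$.

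\medskip
\noindent\underline{\bf Assumptions on the potentials}
\begin{enumerate}
\item[(A1)] $A_0$ is smooth. For $|\alpha|\ge1$ we have $|\partial^\alpha A_0|\le C_\alpha$ and $|\partial^\alpha B_0|\le C_\alpha\langle x\rangle^{-1-\epsilon_\alpha}$, where $\epsilon_\alpha>0$.
\item[(A2)] $V_0$ is smooth, and $|\partial^\alpha V_0|\le C_\alpha$ for $|\alpha|\ge2$.
\item[(A3)] $W$ is bounded.
\item[(A4)] $|A_1|\le\epsilon\langle x\rangle^{-1-\delta}$ for some $\delta>0$, and at least one of the following is true.
\begin{enumerate}
\item[(A4a)] $A_1$ is Lipschitz and $|\nabla A_1|\le\epsilon\langle x\rangle^{-1-\delta}$.
\item[(A4b)] For some $\delta'\in(0,\delta)$, the function $\langle x\rangle^{1+\delta'}A_1$ has norm at most $\epsilon$ in $\dot W^{\frac12,2n}$. As in \cite{EGS}, this is the norm $\||D|^{1/2}\cdot\|_{2n}$.
\end{enumerate}
\item[(A5)] $\|V_1\|_r\le\epsilon$, where $1<r\le\infty$ if $n=2$ and $n/2\le r\le\infty$ if $n\ge3$.
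\end{enumerate}

Put $q=2r'$. Thus $2\le q<\infty$, and $q\le 2n/(n-2)$ if $n\ge3$. Fix $0<\mu\le\delta$ and set $w=\langle x\rangle^{-(1+\mu)/2}$. Let $X$ be the completion of $\cD$ in the norm
\[
\boxed{\ \|u\|_X=\|u\|_Y+\|u\|_q,\qquad \|u\|_Y=\|u\|_2+\|wE_{1/2}u\|_2 .\ }
\]
Its dual $X'$ carries the norm
\[
\boxed{\ \|f\|_{X'}=\sup\{|\langle f,v\rangle|:v\in\cD,\ \|v\|_X\le1\}.\ }
\]
In \cite{CK} the norm of $X'$ is written as an infimum over decompositions of $f$. Appendix~\ref{app:dual} checks that the theorem below implies the estimate in that form too.

\begin{theorem}[Cuenin--Kenig]\label{thm:main}
Let $a>0$. There are $\epsilon_0,C>0$ such that, if {\rm(A1)--(A5)} hold with $\epsilon<\epsilon_0$, then
\begin{equation}\label{eq:main}
\|u\|_X\le C\|(P-z)u\|_{X'},\qquad u\in\cD,\quad z\in\C,\quad|\im z|\ge a .
\end{equation}
The constants depend on $n,q,\mu,\delta,\delta',a,\|W\|_\infty$, on finitely many $C_\alpha,\epsilon_\alpha$, and on $|A_0(0)|$ and $|\nabla V_0(0)|$.
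\end{theorem}

\begin{remark}
The numbers $\epsilon_\alpha$, $|A_0(0)|$ and $|\nabla V_0(0)|$ are not displayed in the statement in \cite{CK}. They enter the proof there as well, through Yajima's estimate and the seminorms of the symbol of $P_0$. They cannot all be omitted. For $P=(D+\xi_0)^2$ and $u=\e^{-\I x\cdot\xi_0}v$ with $v$ fixed, the left side of \eqref{eq:main} grows like $|\xi_0|^{1/2}$, while $\|(P-z)u\|_{X'}$ stays bounded.
\end{remark}

\begin{remark}\label{rem:wlog}
Decreasing $\mu$ increases $\|\cdot\|_X$ and decreases $\|\cdot\|_{X'}$, so it strengthens \eqref{eq:main}. We therefore assume that $\mu\le1$, that $\mu\le\epsilon_\alpha$ for $1\le|\alpha|\le2n+1$, and that $\mu\le\delta'$ in case (A4b). We also assume $\epsilon\le1$ and, after a real shift of $z$, $V_0(0)=0$.
\end{remark}

\section{Smoothing and $L^{q'}\to L^q$ estimates}\label{sec:basic}

We have $P_0=p_0^W$ with $p_0=|\xi+A_0|^2+V_0\in\Sigma^2$. Let $N=1-\Delta+|x|^2$. By (A1) and (A2), $\|P_0u\|_2\lesssim\|Nu\|_2$ and $|\langle[P_0,N]u,u\rangle|\lesssim\langle Nu,u\rangle$ for $u\in\cD$. Nelson's commutator theorem \cite[Theorem~X.37]{RS} therefore shows that $P_0$ is essentially selfadjoint on $\cD$. From now on $P_0$ denotes the closure, whose domain contains $\cS$. For $u\in\dom(P_0)$ and $f=(P_0-z)u$,
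\begin{equation}\label{eq:im}
|\im z|\,\|u\|_2^2=|\im\langle f,u\rangle| .
\end{equation}

Our multiplier is $M=m^W$, where
\[
m(x,\xi)=\frac{\phi(x)\cdot\xi}{\rho},\qquad \phi(x)=\frac{x}{\langle x\rangle+\langle x\rangle^{1-\mu}} .
\]
Since $|\partial^\alpha\phi|\lesssim\langle x\rangle^{-|\alpha|}$, the symbol $m$ is real and belongs to $\Sigma^0$.

\begin{lemma}\label{lem:escape}
We have $\{p_0,m\}\ge\frac\mu2w^2\rho-C$. Moreover, $M$ is bounded on $L^2$, on $L^q$ and on $X$.
\end{lemma}

\begin{proof}
Write $\phi=x/\ell$. The Jacobian matrix $\phi'$ is symmetric, with eigenvalues $1/\ell$ and $(\ell-x\cdot\nabla\ell)/\ell^2$. Since $\ell\le2\langle x\rangle$ and $0\le x\cdot\nabla\ell\le\ell-\mu\langle x\rangle^{1-\mu}$, we have $\phi'\ge\frac\mu4w^2$. Next,
\begin{align*}
\nabla_\xi p_0&=2\xi+O(\langle x\rangle),&\nabla_xm&=\rho^{-1}\phi'\xi+O(\rho^{-1}),\\
\nabla_xp_0&=O(\rho),&\nabla_\xi m&=O(\rho^{-1}).
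\end{align*}
As $\phi'=O(\langle x\rangle^{-1})$, it follows that
\[
\{p_0,m\}=2\rho^{-1}\xi\cdot\phi'\xi+O(1)\ge\tfrac\mu2w^2\rho^{-1}|\xi|^2-C .
\]
The first claim follows because $\rho^{-1}|\xi|^2\ge\rho-\langle x\rangle$ and $w^2\langle x\rangle\le1$. The second follows from (W2), since $[wE_{1/2},M]\in\Op\Sigma^{-1/2}$ by (W1).
\end{proof}

\begin{theorem}[Smoothing estimate]\label{thm:smooth}
Let $u\in\dom(P_0)$, $|\im z|\ge a$ and $f=(P_0-z)u$. Then
\begin{equation}\label{eq:smooth}
\|u\|_Y^2\lesssim|\langle f,u\rangle|+|\langle f,Mu\rangle| .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $u\in\cD$. By (W1), modulo $\Op\Sigma^0$,
\[
\I[P_0,M]\equiv\{p_0,m\}^W,\qquad (wE_{1/2})^*wE_{1/2}\equiv(w^2\rho)^W .
\]
Lemma~\ref{lem:escape} and the sharp G\aa rding inequality (W3) give
\[
\tfrac\mu2\|wE_{1/2}u\|_2^2\le\langle\I[P_0,M]u,u\rangle+C\|u\|_2^2 .
\]
Since $\langle u,Mu\rangle$ is real,
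\[
\langle\I[P_0,M]u,u\rangle=2\im\langle P_0u,Mu\rangle=2\im\langle f,Mu\rangle+2(\im z)\langle u,Mu\rangle .
\]
Now \eqref{eq:im} yields \eqref{eq:smooth}. In particular, $\|u\|_Y\lesssim\|u\|_2+\|P_0u\|_2$ on $\cD$. Both sides of \eqref{eq:smooth} are thus continuous in the graph norm, and the inequality extends to $\dom(P_0)$.
\end{proof}

The $L^q$ bound comes from the following estimate, which we prove in Section~\ref{sec:disp}.

\begin{proposition}\label{prop:disp}
There is $T>0$ such that $\|\e^{-\I tP_0}u\|_\infty\lesssim|t|^{-n/2}\|u\|_1$ for $0<|t|\le T$ and $u\in\cD$.
\end{proposition}

Call $(p,q)$ admissible if $p\ge2$, $2\le q<\infty$ and $2/p+n/q=n/2$. We apply the theorem of Keel and Tao \cite[Theorem~1.2]{KeelTao} to $1_{[0,T]}(t)\e^{\mp\I tP_0}$. Its hypotheses are $L^2$-boundedness and the decay in Proposition~\ref{prop:disp}. Its conclusion is that solutions of $\pm\I\partial_tv-P_0v=F$ satisfy
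\begin{equation}\label{eq:strichartz}
\|v\|_{L^p([0,T];L^q)}\lesssim\|v(0)\|_2+\|F\|_{L^{\tilde p'}([0,T];L^{\tilde q'})}
\end{equation}
for any two admissible pairs $(p,q)$ and $(\tilde p,\tilde q)$.

\begin{theorem}[$L^{q'}\to L^q$ estimate]\label{thm:Lq}
Let $u\in\dom(P_0)$, $|\im z|\ge a$ and $f=(P_0-z)u$. Then
\[
\|u\|_q\lesssim\min(\|f\|_2,\|f\|_{q'}).
\]
\end{theorem}

\begin{proof}
Let $\tau=|\im z|$, and choose the sign so that $|\e^{\mp\I tz}|=\e^{-\tau t}$. The function $v=\e^{\mp\I tz}u$ solves $\pm\I\partial_tv-P_0v=-\e^{\mp\I tz}f$. Because $\tau\ge a$, the norm of $\e^{-\tau t}$ in $L^s(0,T)$ is comparable to $\tau^{-1/s}$. For $\tilde q\in\{2,q\}$, \eqref{eq:strichartz} therefore gives
\begin{equation}\label{eq:tau}
\|u\|_q\lesssim\tau^{1/p}\|u\|_2+\tau^{1/p-1/\tilde p'}\|f\|_{\tilde q'}\lesssim\tau^{1/2}\|u\|_2+\|f\|_{\tilde q'},
\end{equation}
where we used $1/p\le1/2\le1/\tilde p'$. Take $\tilde q=2$. Since $\tau\|u\|_2\le\|f\|_2$, we get $\|u\|_q\lesssim\|f\|_2<\infty$. Now take $\tilde q=q$. By \eqref{eq:im}, $\tau^{1/2}\|u\|_2\le\|f\|_{q'}^{1/2}\|u\|_q^{1/2}$, and this term can be absorbed.
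\end{proof}

\begin{remark}
If the powers of $\tau$ in \eqref{eq:tau} are kept, the same argument gives $\|u\|_q\lesssim\tau^{n(1/2-1/q)-1}\|f\|_{q'}$. This bound appears in \cite[Appendix~C]{CK}, where for $n=2$ it is proved under an additional hypothesis on the spectral projections of $P_0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $P_0$]
By Theorems~\ref{thm:smooth} and \ref{thm:Lq}, the graph norm of $P_0$ dominates $\|\cdot\|_X$. Since $\cD$ is a core, $|\langle f,v\rangle|\le\|f\|_{X'}\|v\|_X$ for all $f\in L^2$ and $v\in\dom(P_0)$.

Let $g\in\cD$ and $v=(P_0-\overline z)^{-1}g$. Theorem~\ref{thm:Lq} gives $\|v\|_q\lesssim\|g\|_{q'}$. As $M$ is bounded on $L^q$, Theorem~\ref{thm:smooth} gives $\|v\|_Y^2\lesssim\|g\|_{q'}\|v\|_q$. Hence $\|v\|_X\lesssim\|g\|_{q'}$.

Now let $u\in\cD$ and $f=(P_0-z)u$. Then
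\[
|\langle u,g\rangle|=|\langle f,v\rangle|\lesssim\|f\|_{X'}\|g\|_{q'}
\]
for every $g\in\cD$, so $\|u\|_q\lesssim\|f\|_{X'}$. As $M$ is bounded on $X$, Theorem~\ref{thm:smooth} also gives $\|u\|_Y^2\lesssim\|f\|_{X'}\|u\|_X$. Therefore
\[
\|u\|_X^2\lesssim\|f\|_{X'}^2+\|f\|_{X'}\|u\|_X,
\]
which implies \eqref{eq:main} for $P_0$.
\end{proof}

The difference $L=P-P_0$ is given by the symmetric form
\begin{equation}\label{eq:L}
\langle Lu,v\rangle=\langle A_1\cdot Du,v\rangle+\langle u,A_1\cdot Dv\rangle+\langle(2A_0\cdot A_1+|A_1|^2+W+V_1)u,v\rangle .
\end{equation}

\begin{lemma}\label{lem:L}
For $u\in\cD$ we have $\|Lu\|_{X'}\lesssim\epsilon\|u\|_X+\|u\|_2$.
\end{lemma}

\begin{proof}
The function $2A_0\cdot A_1+|A_1|^2+W$ is bounded, and $|\langle V_1u,v\rangle|\le\epsilon\|u\|_q\|v\|_q$ by H\"older's inequality. By symmetry it remains to show that
\begin{equation}\label{eq:A1}
|\langle A_1\cdot Du,v\rangle|\lesssim\epsilon\|u\|_Y\|v\|_Y,\qquad u,v\in\cD .
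\end{equation}
By (W1), $E_{-1/2}\,wE_{1/2}-w\in\Op\Sigma^{-1}$. Hence (W2) gives
\begin{equation}\label{eq:H12}
\|wu\|_{H^{1/2}}\lesssim\|u\|_Y .
\end{equation}

Write $A_1=w^2b$. We claim that multiplication by $b$ has norm $O(\epsilon)$ on $H^{1/2}$. In case (A4a), $|b|+|\nabla b|\lesssim\epsilon$, and we interpolate between $L^2$ and $H^1$. In case (A4b), $b=\langle x\rangle^{\mu-\delta'}b_1$ with $b_1=\langle x\rangle^{1+\delta'}A_1$. The first factor is bounded and Lipschitz. For the second we use the fractional Leibniz rule \cite{GO},
\[
\||D|^{1/2}(b_1v)\|_2\lesssim\|b_1\|_\infty\||D|^{1/2}v\|_2+\||D|^{1/2}b_1\|_{2n}\|v\|_{\frac{2n}{n-1}},
\]
and the embedding $H^{1/2}\subset L^{2n/(n-1)}$. This proves the claim.

Finally,
\[
\langle A_1\cdot Du,v\rangle=\langle D(wu),b\,wv\rangle-\langle(Dw)u,b\,wv\rangle .
\]
The first term is $O(\epsilon\|wu\|_{H^{1/2}}\|wv\|_{H^{1/2}})$ and the second is $O(\epsilon\|u\|_2\|v\|_2)$. With \eqref{eq:H12} we obtain \eqref{eq:A1}.
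\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the general case]
Let $u\in\cD$ and $f=(P-z)u$. The estimate for $P_0$ and Lemma~\ref{lem:L} give
\[
\|u\|_X\lesssim\|f-Lu\|_{X'}\lesssim\|f\|_{X'}+\epsilon\|u\|_X+\|u\|_2 .
\]
Since $\langle Pu,u\rangle$ is real, $a\|u\|_2^2\le|\langle f,u\rangle|\le\|f\|_{X'}\|u\|_X$. For small $\epsilon$ the last two terms can therefore be absorbed.
\end{proof}

\section{The dispersive estimate}\label{sec:disp}

We prove Proposition~\ref{prop:disp}. Taking adjoints, we may assume $t>0$. Let $\kappa\in(0,1)$ be a small constant to be chosen below. No implicit constant in this section depends on it. Put
\[
T=\kappa^2,\qquad 0<t\le T,\qquad h=(t/\kappa)^{1/2},
\]
so that $h^2\le\kappa$. For $Z=(y,\eta)\in\R^{2n}$ define
\[
|Z|_h=h^{-1}|y|+h|\eta|,\qquad \Lambda(Z)=h^{-2}+h^2w(y)^2|\eta| .
\]
The function $\Lambda$ will bound both the linearized flow and the error made by a wave packet.

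In the variables $(y,\eta)=(x,\xi+A_0(x))$, Hamilton's equations for $p_0$ read
\begin{equation}\label{eq:flow}
\dot y=2\eta,\qquad\dot\eta=-2B_0(y)\eta-\nabla V_0(y).
\end{equation}
This vector field has linear growth and zero divergence. Its flow $Z\mapsto Z_s=(y_s,\eta_s)$ is thus global and preserves Lebesgue measure.

\begin{lemma}\label{lem:flow}
For all $Z$,
\begin{equation}\label{eq:Lambda}
\int_0^t\Lambda(Z_s)\rd s\lesssim\kappa .
\end{equation}
If $\kappa$ is small, then for all $Z,Z'$ and $0\le s\le t$,
\begin{align}
|Z_s-Z'_s|_h&\ge\tfrac12|Z-Z'|_h,\label{eq:lip}\\
|y_t-y'_t|&\ge t|\eta-\eta'|\qquad\text{if }y=y'.\label{eq:twist}
\end{align}
\end{lemma}

\begin{proof}
The function $m$ is bounded, its derivative along the flow is $\{p_0,m\}$, and $|\eta|\lesssim\rho$. Integrating Lemma~\ref{lem:escape} along a trajectory gives $\int_0^1w(y_s)^2|\eta_s|\rd s\lesssim1$. The integral in \eqref{eq:Lambda} is therefore at most $th^{-2}+Ch^2\lesssim\kappa$.

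Let $J=(J_1,J_2)$ solve the linearization of \eqref{eq:flow} along $Z_s$. Since $B_0$ and $\nabla^2V_0$ are bounded and $|\nabla B_0|\lesssim w^2$,
\[
\dot J_1=2J_2,\qquad|\dot J_2|\lesssim|J_2|+(1+w(y_s)^2|\eta_s|)|J_1| .
\]
Thus $|\dot J|_h\lesssim\Lambda(Z_s)|J|_h$. By Gronwall's inequality and \eqref{eq:Lambda},
\[
|J(s)-J(0)|_h\le(\e^{C\kappa}-1)|J(0)|_h\le\tfrac12|J(0)|_h
\]
for small $\kappa$. Integrating over the segment from $Z'$ to $Z$, we get
\[
|(Z_s-Z'_s)-(Z-Z')|_h\le\tfrac12|Z-Z'|_h ,
\]
which implies \eqref{eq:lip}. If $y=y'$, it also gives $|(\eta_s-\eta'_s)-(\eta-\eta')|\le\frac12|\eta-\eta'|$. Then \eqref{eq:twist} follows from $y_t-y'_t=2\int_0^t(\eta_s-\eta'_s)\rd s$.
\end{proof}

Fix an even function $g\ge0$ in $\cD$, supported in the unit ball, with $\|g\|_2=(2\pi)^{-n/2}$. Let $g_h=h^{-n/2}g(\cdot/h)$. In the rest of this section $r$ stands for $x-y$. The wave packet at $Z$ is
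\[
\varphi_Z(x)=\e^{\I\theta}g_h(r),\qquad\theta=\eta\cdot r-\Gamma(x,y),\qquad\Gamma(x,y)=\int_0^1A_0(y+\sigma r)\cdot r\rd\sigma .
\]
Plancherel's theorem in $\eta$ shows that
\begin{equation}\label{eq:parseval}
\langle u,v\rangle=\int_{\R^{2n}}\langle u,\varphi_Z\rangle\langle\varphi_Z,v\rangle\rd Z,\qquad u,v\in L^2 .
\end{equation}

\begin{lemma}\label{lem:packet}
There are $c(Z)\in\R$ and $\psi_Z\in\cD$ such that, along every trajectory,
\[
(P_0-\I\partial_s)\varphi_{Z_s}=c(Z_s)\varphi_{Z_s}+\psi_{Z_s},
\]
and such that, with $k(Z)=(1+|Z|_h)^{-2n-1}$,
\begin{equation}\label{eq:overlap}
|\langle\psi_Z,\varphi_{Z'}\rangle|\lesssim\Lambda(Z)\,k(Z-Z').
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $\Gamma$, substitute $\partial_jA_{0,l}=\partial_lA_{0,j}+(B_0)_{jl}$, and integrate the total derivative in $\sigma$. This gives
\begin{align*}
\nabla_x\Gamma&=A_0(x)+G,& G(x,y)&=\int_0^1\sigma B_0(y+\sigma r)r\rd\sigma,\\
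\nabla_y\Gamma&=-A_0(y)+\widetilde G,&\widetilde G(x,y)&=\int_0^1(1-\sigma)B_0(y+\sigma r)r\rd\sigma .
\end{align*}
Hence $\e^{-\I\theta}(D+A_0)\e^{\I\theta}=D+\eta-G$. Dropping the index $s$, we find
\begin{align*}
\e^{-\I\theta}P_0\varphi_Z&=\bigl[|\eta|^2+2\eta\cdot(D-G)+(D-G)^2+V_0(x)\bigr]g_h,\\
-\I\e^{-\I\theta}\partial_s\varphi_Z&=\bigl[\dot\eta\cdot r-2|\eta|^2+2\eta\cdot(A_0(y)-\widetilde G)-2\eta\cdot D\bigr]g_h .
\end{align*}
By \eqref{eq:flow} and the antisymmetry of $B_0$, we have $\dot\eta\cdot r=2\eta\cdot B_0(y)r-\nabla V_0(y)\cdot r$. Adding the two lines, we obtain the asserted identity with $c=V_0(y)-|\eta|^2+2\eta\cdot A_0(y)$ and
\begin{multline*}
\psi_Z=\e^{\I\theta}\Bigl[(D-G)^2+\bigl(V_0(x)-V_0(y)-\nabla V_0(y)\cdot r\bigr)\\
-2\eta\cdot\int_0^1\bigl(B_0(y+\sigma r)-B_0(y)\bigr)r\rd\sigma\Bigr]g_h .
\end{multline*}

Write $\psi_Z=h^{-n/2}\e^{\I\theta}\beta(r/h)$, with $\beta$ supported in the unit ball. For $|r|\le1$, the function $G$ and its $x$-derivatives are bounded. Also, $|\partial^\alpha B_0(y+\sigma r)|\lesssim w(y)^2$ for $1\le|\alpha|\le2n+1$, by Remark~\ref{rem:wlog}. The three terms in the bracket therefore contribute $O(h^{-2})$, $O(h^2)$ and $O(h^2w(y)^2|\eta|)$ to $\|\beta\|_{C^{2n+1}}$. Thus $\|\beta\|_{C^{2n+1}}\lesssim\Lambda(Z)$.

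The product $\langle\psi_Z,\varphi_{Z'}\rangle$ vanishes unless $|y-y'|\le2h$. Its modulus equals
\[
\Bigl|\int\e^{\I h(\eta-\eta')\cdot\zeta}\,\beta(\zeta)\,g\Bigl(\zeta+\frac{y-y'}h\Bigr)\e^{\I\chi(y+h\zeta)}\rd\zeta\Bigr|,\qquad\chi=\Gamma(\cdot,y')-\Gamma(\cdot,y).
\]
Here $\nabla\chi=G(\cdot,y')-G(\cdot,y)$ is bounded, together with its derivatives, on the support of the integrand. Integrating by parts $2n+1$ times gives \eqref{eq:overlap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disp}]
Let $u\in\cD$ and $u_s=\e^{-\I sP_0}u$. Define
\[
F(y)=\sup_{\eta\in\R^n,\ 0\le s\le t}|\langle u_s,\varphi_{Z_s}\rangle|,\qquad Z=(y,\eta).
\]
This function is lower semicontinuous, and it is bounded by $\|u\|_2$. By Lemma~\ref{lem:packet},
\[
\partial_s\langle u_s,\varphi_{Z_s}\rangle=-\I c(Z_s)\langle u_s,\varphi_{Z_s}\rangle-\I\langle u_s,\psi_{Z_s}\rangle .
\]
As $c$ is real, it follows that for $0\le s\le t$,
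\[
|\langle u_s,\varphi_{Z_s}\rangle|\le(g_h*|u|)(y)+\int_0^t|\langle u_\sigma,\psi_{Z_\sigma}\rangle|\rd\sigma .
\]
We expand the integrand by \eqref{eq:parseval} and change variables by the flow. Using \eqref{eq:overlap} and \eqref{eq:lip}, we get
\[
|\langle u_\sigma,\psi_{Z_\sigma}\rangle|\le\int|\langle u_\sigma,\varphi_{Z'_\sigma}\rangle|\,|\langle\varphi_{Z'_\sigma},\psi_{Z_\sigma}\rangle|\rd Z'\lesssim\Lambda(Z_\sigma)\int k(Z-Z')F(y')\rd Z' .
\]
Together with \eqref{eq:Lambda}, this shows that
\[
F\le g_h*|u|+K*F,\qquad K(y)=C\kappa\int k(y,\eta)\rd\eta .
\]
The integral of $k$ over $\R^{2n}$ is finite and independent of $h$. We fix $\kappa$ so small that Lemma~\ref{lem:flow} applies and $\|K\|_1\le1/2$. Since $F$ is bounded, iteration gives $F\le\sum_{j\ge0}K^{*j}*g_h*|u|$. Therefore
\begin{equation}\label{eq:F}
\|F\|_1\le2\|g_h\|_1\|u\|_1\lesssim h^{n/2}\|u\|_1 .
\end{equation}

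Now let $v\in\cD$. By \eqref{eq:parseval} and the same change of variables,
\[
|\langle u_t,v\rangle|\le\iint F(y)\,|v(x)|\Bigl(\int g_h\bigl(x-y_t(y,\eta)\bigr)\rd\eta\Bigr)\rd x\rd y .
\]
By \eqref{eq:twist}, the inner integrand is supported in a set of diameter at most $2h/t$. The inner integral is thus $O(h^{-n/2}(h/t)^n)$. With \eqref{eq:F} we conclude that
\[
|\langle u_t,v\rangle|\lesssim(h/t)^n\|u\|_1\|v\|_1=(\kappa t)^{-n/2}\|u\|_1\|v\|_1 .\qedhere
\]
\end{proof}

\appendix

\section{The calculus used}\label{app:weyl}

A smooth function $b$ on $\R^{2n}$ belongs to $\Sigma^k$ if $|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\rho^{k-|\beta|}$ for all $\alpha,\beta$. This is H\"ormander's class $S(\rho^k,{\rm d}x^2+\rho^{-2}{\rm d}\xi^2)$. We write $\Op\Sigma^k$ for the corresponding Weyl operators. They preserve $\cS$, and $(b^W)^*=\overline b^{\,W}$. We use three standard facts, in which each bound involves only finitely many seminorms.
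\begin{enumerate}
\item[(W1)] If $b\in\Sigma^k$ and $c\in\Sigma^l$, then $\{b,c\}\in\Sigma^{k+l-1}$ and
\[
b^Wc^W-\bigl(bc+\tfrac1{2\I}\{b,c\}\bigr)^W\in\Op\Sigma^{k+l-2};
\]
see \cite[Theorem~18.5.4]{Hor}.
\item[(W2)] If $k\le0$, then $\Sigma^k\subset S^k_{1,0}$. Operators in $\Op\Sigma^k$ therefore map $L^2$ boundedly into $H^{-k}$, and they are bounded on $L^s$ for $1<s<\infty$; see \cite[Chapter~VI]{Stein}.
\item[(W3)] If $0\le b\in\Sigma^1$, then $\langle b^Wu,u\rangle\ge-C\|u\|_2^2$ for $u\in\cS$; see \cite[Theorem~18.6.7]{Hor}.
\end{enumerate}

\section{The norm of $X'$}\label{app:dual}

In \cite{CK} the dual norm is identified with the infimum of
\[
\|f_1\|_2+\|w^{-1}E_{-1/2}f_2\|_2+\|f_3\|_{q'}
\]
over all decompositions $f=f_1+f_2+f_3$. For completeness we verify that $\|f\|_{X'}$ is bounded by a constant times this infimum. Only the term $f_2$ needs an argument.

First, $E_{-1/2}$ is injective. Indeed, $\rho^{-1/2}$ is a positive multiple of $\int_0^\infty s^{-3/4}\e^{-s\rho^2}\rd s$. By Mehler's formula, $(\e^{-s(|x|^2+|\xi|^2)})^W$ multiplies the Hermite functions of degree $j$ by $(1-s)^j(1+s)^{-j-n}$. We substitute $s\mapsto1/s$ in the range $s>1$. The corresponding eigenvalue of $E_{-1/2}$ is then a positive multiple of
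\[
\int_0^1\frac{(1-s)^j}{(1+s)^{j+n}}\Bigl(s^{-3/4}\e^{-s}+(-1)^js^{n-5/4}\e^{-1/s}\Bigr)\rd s>0 .
\]

An injective, symmetric, elliptic operator in Shubin's calculus has an inverse in that calculus \cite[\S25]{Shubin}. Thus $Q=E_{-1/2}^{-1}\in\Op\Sigma^{1/2}$. By (W1) and (W2), the operator $Q-E_{1/2}=Q(1-E_{-1/2}E_{1/2})$ is bounded on $L^2$. For $v\in\cD$ we conclude that
\[
|\langle f_2,v\rangle|=|\langle w^{-1}E_{-1/2}f_2,wQv\rangle|\lesssim\|w^{-1}E_{-1/2}f_2\|_2\|v\|_Y .
\]

\end{document}
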